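\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{A Hamming bound for zero-free sets in the hypercube and\\
the codegree Tur\'an density of complete $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s_{2m}(\Z_2^d)$ be the least length that forces a sequence over $\Z_2^d$
to have $2m$ terms with zero sum. We prove that, as $d\to\infty$,
$s_{2m}(\Z_2^d)\le (m!\,2^d)^{1/m}+O(1)$ for even $m$, and
$s_{2m}(\Z_2^d)\le 2\,(m!\,2^{d-1})^{1/m}+O(1)$ for odd $m$.
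This improves Sidorenko's bound for every $m\ge3$. The underlying estimate for
the number of $m$-fold sums is asymptotically sharp, and a smaller leading
constant would improve the Hamming bound for linear codes.
We also determine the codegree Tur\'an density $\tau(k,r)$ on the logarithmic
scale in the whole range $k>r$, and show that $\tau(r+1,r)=O(\ln\ln r/r)$.
The conjecture of Lo and Markstr\"om that $\tau(r+1,r)=1/2$ fails for every
$r\ge7$.
\end{abstract}

\section{Introduction}

This article deals with two problems that were linked by Sidorenko
\cite{Sid18}. The first one is the generalized Erd\H{o}s--Ginzburg--Ziv problem
for $\Z_2^d$ (Sections~\ref{sec:codes} and~\ref{sec:zero}). Here we show that
the sphere-packing argument, which normally requires the absence of all short
zero sums, survives when just one length is forbidden
(Theorems~\ref{th:egz} and~\ref{th:sums}). The second one is the codegree
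Tur\'an problem for complete $r$-graphs (Sections~\ref{sec:turan}
and~\ref{sec:constr}), where we replace the zero-sum construction of
\cite{Sid18} by nearly optimal ones. Neither part relies on the other.

We use the following notation. An \emph{$r$-graph} $H$ is a family of
$r$-element subsets, called edges, of a finite vertex set. We write $\alpha(H)$
for the size of a largest set of vertices that includes no edge, and
$\Delta_{r-1}(H)$ for the largest number of edges through $r-1$ given vertices.
The sum of the elements of $X\subseteq\Z_2^d$ is $\Sigma(X)$, and
$[n]=\{1,\dots,n\}$. For sets of vertices or of coordinate positions, $X+v$ and
$X-v$ stand for $X\cup\{v\}$ and $X\setminus\{v\}$. The Chernoff--Hoeffding
inequalities and the Lov\'asz local lemma are used in their standard forms
(see \cite{AS}).

\section{Codegree Tur\'an density}\label{sec:turan}

For $k>r\ge2$, let
\[
  \tau(k,r)\;=\;\lim_{n\to\infty}\frac1n
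  \min\{\Delta_{r-1}(H):\ H\text{ is an $r$-graph on $[n]$},\ \alpha(H)<k\}.
\]
The limit exists by a result of Mubayi and Zhao \cite{MZ}. The classical
Tur\'an density $t(k,r)$ is defined in the same way with the edge density of
$H$ in place of $\Delta_{r-1}(H)/n$. Double counting gives
\begin{equation}\label{eq:trivial}
  \tau(k,r)\;\ge\;t(k,r)\;\ge\;\binom kr^{-1}.
\end{equation}
For $t(k,r)$, this is close to the truth. Frankl and R\"odl \cite{FR} proved
$t(r+1,r)\le(1+o(1))\ln r/r$, and Pikhurko \cite{Pik} proved
$t(r+d,r)=O(r^{-d})$ for fixed $d$. Further estimates are found in
\cite{GKPW,LP,Sid97}.

Much less has been known about $\tau(k,r)$. Lo and Zhao \cite{LZ} showed that
for every fixed $r\ge3$,
\begin{equation}\label{eq:LZ}
  \tau(k,r)\;=\;\Theta\left(k^{-(r-1)}\ln k\right)\quad\text{as }k\to\infty.
\end{equation}
For small $d=k-r$, Lo and Markstr\"om \cite{LM} obtained
$\tau(r+d,r)\le1/(d+1)$. Sidorenko \cite{Sid18,Sid20} used zero sums in
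$\Z_2^d$ to get
\begin{equation}\label{eq:old}
  \tau(r+d,r)\;\le\;2^{-d}\quad\text{for } r\ge2\lceil d/2\rceil .
\end{equation}
These bounds do not decrease with $r$. In fact, Lo and Markstr\"om \cite{LM}
conjectured that $\tau(r+1,r)=1/2$ for all $r$; the case $r=3$ is due to
Czygrinow and Nagle \cite{CN}.

We will show in Section~\ref{sec:constr} that $\tau(k,r)$ is much closer to the
lower bound \eqref{eq:trivial}.

\begin{theorem}\label{th:LM}
For every $r\ge7$, $\;\tau(r+1,r)\le 338/729<1/2$. Moreover,
\[
  \tau(r+1,r)\;=\;O\left(\frac{\ln\ln r}{r}\right)\quad\text{as }r\to\infty .
\]
\end{theorem}

\begin{theorem}\label{th:fixed}
Let $1\le d\le r-1$ and $M=\binom{r-1}{d}$. For every positive integer $q$,
\[
  \tau(r+d,r)\;\le\;\frac1q+q\left(1-\frac1q\right)^{M}.
\]
In particular, $\tau(r+d,r)\le(2+o(1))\,d\cdot d!\,r^{-d}\ln r$ when $d$ is
fixed and $r\to\infty$.
\end{theorem}

\begin{theorem}\label{th:all}
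For all $k>r\ge2$,
\[
  \tau(k,r)\;\le\;k^{14}\binom kr^{-1}.
\]
\end{theorem}

For example, $\tau(2r,r)=4^{-r+o(r)}$, whereas \eqref{eq:old} gives $2^{-r}$
for even $r$.

\begin{corollary}\label{th:range}
As $k\to\infty$, uniformly in $3\le r<k$,
\[
  \tau(k,r)\;=\;\binom{k-1}{r-1}^{-1+o(1)} .
\]
\end{corollary}

\begin{proof}
After passing to a subsequence, either $r$ is constant, or $k-r$ is constant,
or both tend to infinity. The first case is \eqref{eq:LZ}. The second follows
from \eqref{eq:trivial} and Theorem~\ref{th:fixed}. In the third case,
$k=\binom kr^{o(1)}$, so \eqref{eq:trivial} and Theorem~\ref{th:all} apply.
\end{proof}

\section{Zero-free sets and linear codes}\label{sec:codes}

The generalized Erd\H{o}s--Ginzburg--Ziv constant $s_{2m}(\Z_2^d)$ is the least
$s$ for which any $s$ vectors of $\Z_2^d$, repetitions allowed, include $2m$
with zero sum. Following \cite{Sid18}, we call $A\subseteq\Z_2^d$ a
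\emph{zero-free set of rank $2m$} if $\Sigma(X)\ne0$ for all $2m$-subsets
$X\subseteq A$, and write $\beta_{2m}(\Z_2^d)$ for the maximum size of such a
set. By \cite[Theorem~4.1]{Sid18},
\begin{equation}\label{eq:sbeta}
  \beta_{2m}(\Z_2^d)+1\;\le\;s_{2m}(\Z_2^d)\;\le\;\beta_{2m}(\Z_2^d)+2m-1 .
\end{equation}

Sidorenko \cite{Sid18} proved $s_{2m}(\Z_2^d)\le C_m2^{d/m}+O(1)$ with
$C_2=\sqrt2$, $C_3=60^{1/3}$, $C_4=3288^{1/4}$, and $C_m=O(m^3)$ in general.
As noted in \cite{Sid20}, the order of magnitude $2^{d/m}$ also follows from
the work of Bassalygo, Cohen, and Z\'emor \cite{BCZ} on codes with a forbidden
distance. When $m$ is a prime power, the Frankl--Wilson theorem \cite{FW},
applied to $(2m-1)$-subsets with a common sum, allows one to take
$(C_m)^m=\binom{2m-1}{m}\,m!$. Set
\[
  \kappa_m\;=\;\begin{cases}1&\text{if $m$ is even},\\
  2^{m-1}&\text{if $m$ is odd}.\end{cases}
\]

\begin{theorem}\label{th:egz}
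For each $m\ge2$,
\[
  s_{2m}(\Z_2^d)\;\le\;\left(\kappa_m\,m!\right)^{1/m}\,2^{d/m}+O(1)
  \quad\text{as }d\to\infty .
\]
\end{theorem}

Thus one may take $C_3=24^{1/3}$ and $C_4=24^{1/4}$. The new constant is
asymptotic to $m/e$ for even $m$, and to $2m/e$ for odd $m$. We derive
Theorem~\ref{th:egz} from the following statement, in which the dimension plays
no role.

\begin{theorem}\label{th:sums}
Let $m\ge2$. If $A\subseteq\Z_2^d$ is a zero-free set of rank $2m$ and size
$n$, then its $m$-subsets have at least
\[
  \frac1{\kappa_m}\binom nm-O(n^{m-1})
\]
different sums, where the implied constant depends on $m$ only.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:egz}]
Let $n=\beta_{2m}(\Z_2^d)$. There are at most $2^d$ sums, so
$n^m-O(n^{m-1})\le\kappa_m\,m!\,2^d$. Hence
$n\le(\kappa_m\,m!\,2^d)^{1/m}+O(1)$, and it remains to use \eqref{eq:sbeta}.
\end{proof}

\begin{remark}\label{rem:sharp}
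The constant $\kappa_m$ in Theorem~\ref{th:sums} is best possible for every
$m$. This is obvious for even $m$. For odd $m$, it was observed in \cite{Sid20}
that if $A_0$ has no zero-sum subsets of sizes $2,4,\dots,2m$, then
$A_0\times\Z_2$ is zero-free of rank $2m$. With $n=2|A_0|$, the $m$-subsets of
this set have at most $2\binom{n/2}{m}+O(n^{m-1})$ sums.

Let $N(d,2m+1)$ be the maximum length of a binary linear code with redundancy
$d$ and distance at least $2m+1$. Then
$\beta_{2m}(\Z_2^d)\ge N(d,2m+1)$, and the same doubling gives
$\beta_{2m}(\Z_2^d)\ge2N(d-1,2m+1)$ for odd $m$ (see \cite{Sid20}). For either
parity, Theorem~\ref{th:egz} therefore contains the Hamming bound
$N(d,2m+1)\le(m!\,2^d)^{1/m}+O(1)$, and a smaller constant in
Theorem~\ref{th:egz} would improve that bound by a constant factor. Whether
this is possible is an old open question, even for $m=2$. We do not settle it,
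so the exact value of $\limsup_{d}s_{2m}(\Z_2^d)\,2^{-d/m}$ remains unknown.
\end{remark}

\section{Sums in zero-free subsets of $\Z_2^d$}\label{sec:zero}

In this section we prove Theorem~\ref{th:sums}. Fix $m$ and $A$ as in its
statement. A \emph{word} is a subset of $A$ with zero sum. Symmetric
differences of words are words, and no word has size $2m$. Call a nonnegative
integer $t$ \emph{attainable} if for every $Z\subseteq A$ with $|Z|\le2m$,
there is a word of size $2t$ disjoint from $Z$. By choosing disjoint words one
after another, we see that
\begin{equation}\label{eq:semigroup}
  m\text{ is not a sum of attainable numbers (repetitions allowed).}
\end{equation}

We need three lemmas. The first is a form of F\"uredi's delta-system theorem
\cite{Fur}, whose use in problems with one forbidden intersection goes back to
Frankl and F\"uredi \cite{FF}. We include its short proof because we need it
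for ordered tuples.

\begin{lemma}[F\"uredi \cite{Fur}]\label{lem:fur}
Let $E$ be a nonempty finite set of positions and $\lambda\ge2|E|$. There is
$c=c(|E|,\lambda)>0$ such that for every nonempty $\cF\subseteq A^E$ one can
find $\cF^*\subseteq\cF$ with $|\cF^*|\ge c|\cF|$ and a union-closed family
$\cP$ of subsets of $E$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $w,w'\in\cF^*$, then $\{e\in E: w_e\ne w'_e\}\in\cP$.
\item[\rm(b)] If $w\in\cF^*$, $P\in\cP$, $Z\subseteq A$ and $|Z|\le\lambda$,
then some $w'\in\cF^*$ agrees with $w$ outside $P$ and has $w'_e\notin Z$ for
all $e\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
Begin with $\cP=2^E$, for which (a) is trivial. A \emph{$P$-fiber} is an
equivalence class of the current tuples under agreement outside $P$. It is
\emph{blocked} if there is a set $Z$ of size at most $\lambda$ such that each
tuple of the fiber has an entry from $Z$ in some position of $P$. Delete
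blocked $P$-fibers with $P\in\cP$, one at a time, until none is left. If at
least half of the tuples survive, they satisfy (a) and (b).

Otherwise, a single nonempty $P$ is responsible for the deletion of at least a
$2^{-|E|-1}$ fraction of the tuples. In each deleted $P$-fiber, at least a
$1/(\lambda|E|)$ fraction of the tuples have the same entry in the same
position of $P$. Keep only these tuples. Two of them either agree somewhere in
$P$ or, if they come from different fibers, disagree somewhere outside $P$. So
the new family satisfies (a) with $\cP\setminus\{P\}$, and we start over. There
are at most $2^{|E|}$ rounds.

Finally, let $P,Q\in\cP$. Apply (b) with $P$ and then with $Q$, each time
avoiding all earlier entries. The last tuple differs from the first exactly on
$P\cup Q$, so $P\cup Q\in\cP$ by (a).
\end{proof}

In the next two lemmas, $|E|=2j$ with $1\le j\le m-1$, the families $\cF^*$ and
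$\cP$ are as in Lemma~\ref{lem:fur} with $\lambda=14m$, and the entries of each
tuple of $\cF^*$ are distinct and form a word.

\begin{lemma}\label{lem:attain}
For all $P,Q,R\in\cP$, the numbers
\[
  |P|,\qquad |P|+|P\cap Q|,\qquad 2|P|+|P\cap Q\cap R|
\]
are attainable.
\end{lemma}

\begin{proof}
Let $|Z|\le2m$. By (b), there is $w\in\cF^*$ whose entries on $P$ avoid $Z$. To
\emph{renew} a member of $\cP$ in a tuple will mean to apply (b) so that the
new entries avoid $Z$ and all tuples selected before. Obtain $u$ and $v$ from
$w$ by renewing $Q$ and $R$, respectively. Then obtain $w',u',v'$ from $w,u,v$
by renewing $P$. Regard the tuples as words and consider
\[
  w\triangle w',\qquad w\triangle w'\triangle u\triangle u',\qquad
  w\triangle w'\triangle u\triangle u'\triangle v\triangle v'.
\]
The entries outside $P$ cancel, so these words avoid $Z$. A position of $P$
contributes two elements to the first word. It contributes four elements to the
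second word if it lies in $Q$, and two otherwise. It contributes six elements
to the third word if it lies in $Q\cap R$, and four otherwise.
\end{proof}

A \emph{split} is a partition of $E$ into two $j$-sets, neither of which
contains a nonempty member of $\cP$.

\begin{lemma}\label{lem:split}
Suppose that $|\cF^*|>n^{j-1}$ and $(B,D)$ is a split. Then $m$ is odd, and at
least one of the following holds.
\begin{itemize}
\item[\rm(I)] Some $2$-element members of $\cP$ form a perfect matching between
$B$ and $D$.
\item[\rm(II)] $j=m-1$, and for any two positions there is a member of $\cP$
that contains exactly one of them.
\end{itemize}
\end{lemma}

\begin{proof}
For $b\in B$, let $P_b\in\cP$ be the union of all members of $\cP$ contained in
$D+b$. As $|\cF^*|>n^{j-1}$, two distinct tuples agree on $B-b$, so
$P_b\ne\emptyset$. By the definition of a split, $b\in P_b$ and
$2\le|P_b|\le j+1\le m$. For $e\in D$, define $P_e\subseteq B+e$ in the same
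way.

Our first step is to find the sizes of these sets. Fix $b\in B$, and let
$p=|P_b|$ and $N=P_b-b$. For $U\subseteq N$, the set
$Q_U=\bigcup_{e\in U}P_e$ belongs to $\cP$. The intersection $P_b\cap Q_U$
equals $U+b$ if $b\in P_e$ for some $e\in U$, and equals $U$ otherwise.

Suppose that $b\notin P_e$ for some $e\in N$. If this is so for every $e\in N$,
then $|P_b\cap Q_U|$ takes the values $0,1,\dots,p-1$. If $b\in P_{e'}$ for
some $e'\in N$, then $U=\emptyset$ and $U=\{e\}$ give the values $0$ and $1$,
while the sets $U\ni e'$ give $2,\dots,p$. In both cases,
$p,p+1,\dots,2p-1$ are attainable by Lemma~\ref{lem:attain}. As $m\ge p$, this
contradicts \eqref{eq:semigroup}.

Hence $b\in P_e$ for all $e\in N$, and the numbers $p$ and $p+2,\dots,2p$ are
attainable. If $p\ge3$, then $P_b\cap P_e\cap P_{e'}=\{b\}$ for distinct
$e,e'\in N$, so $2p+1$ is attainable as well. Every integer from $p+2$ on is
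then a sum of attainable numbers, which forces $m=p+1$. If $p=2$, then $m$ is
odd by \eqref{eq:semigroup}.

The same applies with $B$ and $D$ interchanged. Therefore the sets $P_e$,
$e\in E$, are the closed neighborhoods in a bipartite graph $\Gamma$ with parts
$B$ and $D$. All degrees in $\Gamma$ are $1$ or $m-2$, and degree $1$ occurs
only if $m$ is odd. If all degrees are $1$, we have (I).

Our second step is to identify $\Gamma$ when some vertex, say $b\in B$, has
degree $m-2\ge2$. For $b'\in B-b$, the neighborhood of $b'$ is not contained in
that of $b$, since otherwise $|P_b\cup P_{b'}|=m$. So $j=m-1\ge3$, and the
unique non-neighbor $b^*\in D$ of $b$ is adjacent to all of $B-b$. Suppose that
$b'\in B-b$ has degree $1$, and take a third vertex $b''\in B$. If $b''$ has
degree $m-2$, then $|P_{b'}\cup P_{b''}|=m$. If it has degree $1$, then
$|P_{b'}|=2$ and $|P_{b'}\cup P_{b''}|=3$. Both contradict
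\eqref{eq:semigroup}. Thus every vertex of $B$ has degree $j-1$, the map
$b\mapsto b^*$ is a bijection from $B$ to $D$, and
\begin{equation}\label{eq:crown}
  P_b=D-b^*+b,\qquad P_{b^*}=B-b+b^*\qquad(b\in B).
\end{equation}
Two positions $e,e'$ in the same part are separated by $P_e$. Positions
$e\in B$ and $e'\in D$ are separated by $P_b$, where $b\ne e$ is a neighbor of
$e'$. This gives (II).

As the third step, we show that $m$ cannot be even. If it is, then $j=m-1$ and
every split has the form \eqref{eq:crown}. We claim that for $b\in B$ and
$e\in D-b^*$, the partition $(B-b+e,\;D-e+b)$ is again a split. Write $e=a^*$,
where $a\in B-b$. A nonempty member $P\subseteq D-e+b$ of $\cP$ must contain
$b$, and then $P\cup P_a=D-e+a+b$ has size $m$, which is impossible. The other
part is handled symmetrically.

Fix distinct $b_1,b_2\in B$ and let $T=D+b_1+b_2$. For every $e\in T$, there is
a split $(B',D')$ with $D'\subset T-e$. Indeed, $(B,D)$ will do if
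$e\in\{b_1,b_2\}$; otherwise, exchange $e$ with an element $b_i$ for which
$b_i^*\ne e$. By \eqref{eq:crown} for this split, the union of all members of
$\cP$ contained in $T-e$ has size $j$. So it equals $T-e-\sigma(e)$ for some
$\sigma(e)\in T-e$. This member of $\cP$ also lies in $T-\sigma(e)$, whence
$\sigma(\sigma(e))=e$. We have found an involution without fixed points on a
set of odd size $m+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sums}]
When $m$ is odd, call distinct $a,a'\in A$ \emph{twins} if at least $4m$
two-element subsets of $A$ have sum $a+a'$. Such subsets are pairwise disjoint.
We note two properties of twins.

First, an element has at most one twin. Indeed, let $b$ and $c$ be distinct
twins of $a$. Take the pair $\{b,c\}$, one pair with sum $a+c$, and $m-2$ pairs
with sum $a+b$, all disjoint. Since $m-2$ is odd, they form a word of size
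$2m$.

Second, a word of size $2m-2$ that contains $a$ also contains the twin $a'$ of
$a$, if there is one. Otherwise we could replace $a$ by $a'$ and add a disjoint
pair with sum $a+a'$, again getting a word of size $2m$.

For $1\le j\le m-1$, call two disjoint $j$-subsets $T,T'\subseteq A$
\emph{partners} if $\Sigma(T)=\Sigma(T')$. They are \emph{regular} partners if
$m$ is odd and either
\begin{itemize}
\item[(i)] $T'$ consists of the twins of the elements of $T$, or
\item[(ii)] $j=m-1$ and no element of $T\cup T'$ has a twin.
\end{itemize}
Let $G_j$ be the graph on the $j$-subsets of $A$ in which irregular partners
are adjacent.

Our first step is to show that every matching in $G_j$ has $O(n^{j-1})$ edges.
Write each edge $\{T,T'\}$ of the matching as a tuple, with $T$ in a set of
positions $B$ and $T'$ in a set of positions $D$. If $m$ is odd, keep a
constant fraction of the tuples so that twins occupy the same pairs of
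positions in all of them. Apply Lemma~\ref{lem:fur}. It suffices to prove
$|\cF^*|\le n^{j-1}$, so assume the opposite. Distinct tuples differ both on
$B$ and on $D$; hence, by (b), $(B,D)$ is a split. By Lemma~\ref{lem:split},
$m$ is odd and (I) or (II) holds.

In case (I), let $\{b,e\}\in\cP$ and $w\in\cF^*$. Repeated use of (b) gives
$4m$ disjoint pairs with sum $w_b+w_e$, so $w_b$ and $w_e$ are twins. Thus $w$
satisfies (i). In case (II), suppose that an entry of $w\in\cF^*$ has a twin.
This twin is also an entry of $w$, so two positions $e,e'$ hold twins in all
tuples of $\cF^*$. The entries in these positions determine each other. By (b),
no member of $\cP$ separates $e$ from $e'$, contrary to (II). Thus $w$
satisfies (ii). In both cases $w$ represents regular partners, a contradiction.

Declare the $j$-sets covered by a maximal matching of $G_j$ to be
\emph{exceptional}. There are $O(n^{j-1})$ of them, and each edge of $G_j$ has
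an exceptional end.

Our second step concerns the $(m-1)$-sets $T$ that have two mutually disjoint
partners $T'$ and $T''$. Fix such partners for each $T$. A random partition
shows that there is a partition $A=A_0\cup A_1\cup A_2$ for which at least a
$3^{-3(m-1)}$ fraction of these sets satisfy $T\subseteq A_0$,
$T'\subseteq A_1$, $T''\subseteq A_2$. If two of the latter, $T_1$ and $T_2$,
had $m-2$ common elements, then $(T_1\triangle T_2)\cup T_1'\cup T_2''$ would
be a word of size $2m$. So there are $O(n^{m-2})$ such sets $T$ in total. We
declare them exceptional, too.

As the third step, we count the sums. All but $O(n^{m-1})$ of the $m$-subsets
of $A$ contain no exceptional subset. Let $\cK$ be a nonempty family of such
$m$-subsets with a common sum. It is enough to show that $|\cK|\le\kappa_m$.
Distinct $X,X'\in\cK$ are not disjoint, since $A$ is zero-free. Hence
$X\setminus X'$ and $X'\setminus X$ are partners, and they must be regular. For
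even $m$, this means that $|\cK|=1$.

Let $m$ be odd. Suppose first that all pairs in $\cK$ are of kind (i), and fix
$X\in\cK$. Each $X'\in\cK$ is determined by the set $X\setminus X'$. Two of
these sets cannot differ in a single element, because replacing one element by
its twin changes the sum. So $|\cK|\le2^{m-1}$.

Now suppose that some $X\in\cK$ occurs in a pair of kind (ii). Then at most one
element of $X$ has a twin. Partners have size at least $2$, so all pairs
involving $X$ are of kind (ii). The same reasoning now applies to every member
of $\cK$. Thus any two members have exactly one common element. No element $a$
belongs to three members, since deleting $a$ from one of them would leave a set
declared exceptional in the second step. Therefore $|\cK|\le m+1\le2^{m-1}$.
\end{proof}

\section{Bounds for codegree Tur\'an densities}\label{sec:constr}

As in \cite{CN,LM}, our $r$-graphs are defined by random labels on small
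subsets of an ordered vertex set. Suppose that we have finitely many
independent random variables, each with a subset of $[n]$ as its
\emph{support}, and that the variables supported within an $r$-set $X$ decide
whether $X$ is an edge of $H$. Given $v\in X$, a variable is \emph{fresh} if
its support contains $v$ and lies within $X$.

\begin{lemma}\label{lem:fresh}
Suppose that for all large $n$ there is such a random $r$-graph $H$ with two
properties: $\alpha(H)<k$ always holds, and for every $r$-set $X$, every
$v\in X$, and all values of the variables supported within $X-v$, the
conditional probability that $X$ is an edge is at most $p$. Then
$\tau(k,r)\le p$.
\end{lemma}

\begin{proof}
Fix an $(r-1)$-set $S$ and condition on the variables supported within $S$. The
events $S+v\in H$ for different $v\notin S$ depend on disjoint sets of
variables, so they are independent. By Hoeffding's inequality, more than
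$pn+n^{2/3}$ of them occur with probability at most $\exp(-2n^{1/3})$. A union
bound over $S$ completes the proof.
\end{proof}

Our first construction borrows two ideas from the classical problem. Taking the
sets that miss a color as edges comes from Frankl and R\"odl \cite{FR}, and
giving a special role to an initial segment comes from Pikhurko \cite{Pik}.

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Give each $d$-set $K$ a color $h(K)\in[q]$ and each $(r-d)$-set $U$ a color
$\chi(U)\in[q]$, all uniform and independent, with supports $K$ and $U$. Let
$K(X)$ consist of the $d$ smallest elements of $X$. An $r$-set $X$ is an edge
if
\[
  \chi(X\setminus K(X))=h(K(X)),
\]
or if $\chi$ misses some color on the $(r-d)$-subsets of $X$.

Let $|Y|=r+d$ and $K=K(Y)$. If $Y\setminus K$ is not an edge, it has an
$(r-d)$-subset $U$ with $\chi(U)=h(K)$, and then $K\cup U$ is an edge. Hence
$\alpha(H)<r+d$.

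Let $v\in X$. One of $h(K(X))$ and $\chi(X\setminus K(X))$ is fresh, so the
first condition has conditional probability $1/q$. Exactly $M$ of the
$(r-d)$-subsets of $X$ contain $v$, so the second has conditional probability
at most $q(1-1/q)^M$. Now apply Lemma~\ref{lem:fresh}. For the last assertion,
take $q=\lfloor M/(2\ln M)\rfloor$.
\end{proof}

To replace $\ln r$ by $\ln\ln r$ when $d=1$, we use a coloring of a hypercube
of logarithmic dimension. The local lemma was applied to the classical problem
in \cite{Sid97,LP}, and a passage from $r$ to logarithmic size appears in the
work of Yang and Zhu \cite{YZ} on a related question.

\begin{lemma}\label{lem:labels}
For all large $r$, there are finite sets $\Omega$ and $C$ with
$|C|\ge r/(100\ln\ln r)$, and a function $f$ from finite multisets over
$\Omega$ to $C$, with the following properties.
\begin{itemize}
\item[\rm(a)] When a uniformly random element of $\Omega$ is added to any fixed
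multiset, $f$ takes each value with probability at most $2/|C|$.
\item[\rm(b)] Call a multiset \emph{rich} if every value in $C$ can be obtained
by deleting one element and applying $f$. For $\lfloor r/2\rfloor\le h\le r$, a
multiset of $h$ independent uniform elements of $\Omega$ is rich with
probability at least $1-1/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=\lceil20\ln r\rceil$, $q=\lfloor\ell/(40\ln\ell)\rfloor$, and
$g=\lfloor\lfloor r/2\rfloor/\ell\rfloor$. We first find a coloring
$\chi:\Z_2^\ell\to\Z_q$ of the hypercube such that each vertex has at most
$2\ell/q$ neighbors of any color, and each vertex of weight at least $\ell/10$
sees all colors on its neighbors of smaller weight. Under a uniformly random
coloring, a given vertex violates these requirements with probability at most
\[
  q\,e^{-\ell/(3q)}+q\,e^{-\ell/(10q)}\;\le\;2q\,\ell^{-4}\;\le\;\ell^{-3}.
\]
This event shares variables with only $\binom\ell2$ similar events, so $\chi$
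exists by the local lemma.

Let $\Omega=\Z_g\times[\ell]$ and $C=\Z_g\times\Z_q$; then
$|C|\sim r/(80\ln\ln r)$. For a multiset $W$ and $\gamma\in\Z_g$, let
$z_\gamma\in\Z_2^\ell$ list the multiplicities of
$(\gamma,1),\dots,(\gamma,\ell)$ in $W$ modulo $2$. Define
\[
  f(W)\;=\;\Bigl(\sum_{(\gamma,i)\in W}\gamma,\ \
  \sum_{\gamma\in\Z_g}\chi(z_\gamma)\Bigr).
\]
If adding $(\gamma,i)$ is to produce a given value of $f$, then $\gamma$ is
determined by the first coordinate, and at most $2\ell/q$ choices of $i$ fit
the second. This proves (a).

Similarly, $W$ is rich whenever all vectors $z_\gamma$ have weight at least
$\ell/10$: choose $\gamma$ to fit the first coordinate, and then delete an
element $(\gamma,i)$ of odd multiplicity to fit the second. To estimate the
probability, replace $h$ by a Poisson variable with mean $h$. The
multiplicities become independent Poisson variables with mean
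$h/(g\ell)\ge1$, each odd with probability at least $(1-e^{-2})/2>0.4$. By
Hoeffding's inequality, some $z_\gamma$ has weight below $\ell/10$ with
probability at most $g\,e^{-0.18\ell}\le r^{-2.6}$. Conditioning on the size
being exactly $h$ multiplies this by at most $e\sqrt h$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LM}]
For the first assertion, take the construction from the proof of
Theorem~\ref{th:fixed} with $d=1$ and $q=3$. Let $x=\min X$. The set $X$ is a
non-edge when $\chi(X-x)\ne h(\{x\})$ and its $(r-1)$-subsets carry all three
colors. Let $\varphi(t)=1-2(2/3)^t+3^{-t}$ be the probability that $t$ random
colors include two prescribed ones. If $v=x$, then $X$ is a non-edge with
conditional probability
\[
  \tfrac23\,\varphi(r-1)\;\ge\;\tfrac23\,\varphi(6)
  \;=\;\tfrac23\cdot\tfrac{602}{729}\;>\;\tfrac{391}{729}.
\]
If $v\ne x$, then $\chi(X-x)$ and the colors of $r-2$ other subsets are fresh.
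At least one of the two admissible values of $\chi(X-x)$ differs from
$\chi(X-v)$, and for that value only one more color is needed. So $X$ is a
non-edge with conditional probability at least
\[
  \tfrac13\,\varphi(r-2)+\tfrac13\left(1-(2/3)^{r-2}\right)
  \;\ge\;\tfrac{180+211}{729}\;=\;\tfrac{391}{729}.
\]
By Lemma~\ref{lem:fresh}, $\tau(r+1,r)\le338/729$.

For the second assertion, we let each half of a set choose the labels of the
other half. Take $\Omega,C,f$ from Lemma~\ref{lem:labels}. For each
$U\subset[n]$ and $x\notin U$, let $c(U,x)\in\Omega$ be a variable with support
$U+x$. For each $y\in[n]$, let $\theta(y)\in C$ be a variable with support
$\{y\}$. All of them are uniform and independent. Write $c(U,T)$ for the
multiset of labels $c(U,x)$ with $x\in T$.

Let $L(X)$ consist of the $\lfloor r/2\rfloor$ smallest elements of $X$, and
$R(X)$ of the $\lceil r/2\rceil$ largest ones. An $r$-set $X$ with $L=L(X)$ and
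$R=R(X)$ is an edge if at least one of the following holds:
\begin{enumerate}
\item $f(c(L,R-y))=\theta(y)$, where $y=\min R$;
\item $f(c(R,L-y))=\theta(y)$, where $y=\max L$;
\item neither $c(L,R)$ nor $c(R,L)$ is rich.
\end{enumerate}
An $(r+1)$-set $Y$ consists of $L=L(Y)$, $R=R(Y)$, and a middle element $y$. If
$c(L,R)$ is rich, then $f(c(L,R-x))=\theta(y)$ for some $x\in R$, and $Y-x$
satisfies the first condition. If $c(R,L)$ is rich, then $Y-x$ satisfies the
second condition for some $x\in L$. Otherwise $Y-y$ satisfies the third. Hence
$\alpha(H)\le r$.

Let $v\in X$. In the first condition, either $v=y$ and $\theta(y)$ is fresh, or
at least one label in $c(L,R-y)$ is fresh. By Lemma~\ref{lem:labels}(a), this
condition has conditional probability at most $2/|C|$. The same holds for the
second condition. One of the multisets $c(L,R)$ and $c(R,L)$ is entirely fresh,
so the third has conditional probability at most $1/r$. By
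Lemma~\ref{lem:fresh}, $\tau(r+1,r)\le4/|C|+1/r$.
\end{proof}

The last construction maps the vertices to a fixed sparse hypergraph, with a
separate map for each vertex of a set. Extra edges take care of the collisions,
in the spirit of the concluding remarks of \cite{LZ}.

\begin{proof}[Proof of Theorem~\ref{th:all}]
We may assume $\binom kr>k^{14}$, so that $r\ge15$ and $k-r\ge15$. Let
$M=\binom{k-11}{r-1}$. Then $\binom kr\le k^{11}M/r$. In particular $M>k^3$,
and clearly $\ln M\le k$.

There is an $(r-1)$-graph $F$ on $[M]$ with $\alpha(F)<k-11$ and
$\Delta_{r-2}(F)\le6k\ln M$. Indeed, select the edges independently with
probability $k\ln M/M$. The expected number of edgeless $(k-11)$-sets is at
most $M^{k-11}e^{-k\ln M}=M^{-11}$. The expected number of $(r-2)$-sets lying
in more than $6k\ln M$ edges is at most $M^{r-2}\,2^{-6k\ln M}<1/2$.

For distinct $y,a\in[n]$, let $c(y,a)\in[M]$ be independent uniform variables
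with support $\{y,a\}$. A triple of vertices is a \emph{collision} if it can be
written as $\{y,a,b\}$ with $c(y,a)=c(y,b)$. An $r$-set $X$ is an edge of $H$
if for some $y\in X$ the labels $c(y,a)$, $a\in X-y$, form an edge of $F$, or
if $X$ is a union of collisions.

Let $|Y|=k$. If for some $y\in Y$ the map $c(y,\cdot)$ takes at least $k-11$
values on $Y-y$, then $Y$ contains an edge of the first kind. Suppose that
there is no such $y$. Then for every $y\in Y$ and every $Z\subset Y$ with
$|Z|\le10$, there is a collision $\{y,a,b\}\subset Y$ with $a,b\notin Z$. Hence
we can find three collisions in $Y$ that share one vertex and are otherwise
disjoint, and a fourth one disjoint from them. Their union $Z$ has size $10$
and contains unions of collisions of sizes $5$, $6$, and $7$. Every vertex of
$Y\setminus Z$ lies in a collision inside $Y\setminus Z$. When these collisions
are added one at a time, their union grows from size $0$ to size $k-10>r$ in
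steps of at most $3$. At some moment its size is $r-7$, $r-6$, or $r-5$, and a
suitable part of $Z$ completes it to an edge of the second kind. Thus
$\alpha(H)<k$.

Let $v\in X$. For each $y\in X$, at least one of the labels $c(y,a)$ with
$a\in X-y$ is fresh. So $X$ is an edge of the first kind with conditional
probability at most $6rk\ln M/M$. If $X$ is of the second kind, then $v$ lies
in a collision inside $X$, which has conditional probability at most
$3\binom{r-1}{2}/M$. By Lemma~\ref{lem:fresh},
\[
  \tau(k,r)\;\le\;\frac{8rk^2}{M}\;\le\;8k^{13}\binom kr^{-1}
  \;\le\;k^{14}\binom kr^{-1}. \qedhere
\]
\end{proof}

\begin{remark}
We do not know whether the factor $\ln\ln r$ in Theorem~\ref{th:LM} can be
removed. Our results also leave the conjecture of Lo and Markstr\"om undecided
for $3\le r\le6$.
\end{remark}

\end{document}
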